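\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}
\newtheorem{rem}{Remark}

\renewcommand{\labelenumi}{\rm (\alph{enumi})}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\II}{\mathscr{I}}
\newcommand{\FF}{\mathscr{F}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{The ideal lattices of $L$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{L-algebra, ideal lattice, spectral space, uniform refinement}
\subjclass[2020]{06B10, 06A12, 06C15, 03C75}

\begin{abstract}
We prove that every distributive algebraic lattice with at most $\aleph_1$
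compact elements is the ideal lattice of an $L$-algebra, and that every
spectral space, of any size, is the spectrum of an $L$-algebra. The bound
$\aleph_1$ is optimal: the ideals of an $L$-algebra obey a uniform distributive
law which fails in a distributive submodule lattice with $\aleph_2$ compact
elements. We also show that the semilattices of finitely generated ideals of
$L$-algebras cannot be axiomatized in any infinitary language
$\mathscr L_{\infty\lambda}$.
\end{abstract}

\maketitle

\section{Introduction}

$L$-algebras \cite{Log} occur in algebraic logic and in the theory of
lattice-ordered groups and Garside groups. They include Brouwerian
semilattices, MV-algebras, negative cones of $\ell$-groups, and projection
lattices of von Neumann algebras \cite{OML}. The quotients of an $L$-algebra
$X$ are governed by its ideals. These form an algebraic lattice $\II(X)$, and
the prime ideals form a topological space $\Spec X$ \cite{TopL}. Which lattices
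and which spaces arise in this way? This is the question that Dilworth raised
for congruences of lattices (see \cite{Surv}) and that Hochster \cite{Ho}
answered for spectra of commutative rings.

Rump and Vendramin \cite{RV} proved that $\II(X)$ is always distributive, and
deduced that $\Spec X$ is sober and has a basis of quasi-compact open sets.
Later work connects their theorem with commutator theory \cite{FGP} and
describes the spectra of semidirect products \cite{PQ}. In the converse
direction, the best general result known to us is due to R\r{u}\v{z}i\v{c}ka,
T\r{u}ma and Wehrung \cite{RTW}: a distributive algebraic lattice with
countably many compact elements is the lattice of $\ell$-ideals of an
$\ell$-group, hence the ideal lattice of its negative cone. More is known for
structures other than $L$-algebras. Regular rings \cite{WReg}, groups and
modules \cite{RTW} realize all distributive algebraic lattices with
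$\aleph_1$ compact elements, but not all those with $\aleph_2$. Lattices
realize all those whose compact elements are closed under binary meets
\cite{Sch, WForc}.

In this paper, we strengthen the theorem of Rump and Vendramin and determine
the exact range of cardinals in which it has a converse. We show that the
finitely generated ideals of an $L$-algebra satisfy a uniform distributive law
(Theorem~\ref{t:unif}), of which distributivity is a special case. Every
distributive algebraic lattice with at most $\aleph_1$ compact elements is
isomorphic to some $\II(X)$ (Theorem~\ref{t:aleph}). No bound is needed if the
compact elements form a lattice, or a direct limit of a chain of distributive
lattices (Theorem~\ref{t:chain}). So every spectral space is the spectrum of an
$L$-algebra (Corollary~\ref{c:spec}). From $\aleph_2$ on, the uniform law is
strictly stronger than distributivity, and it fails even in a distributive
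submodule lattice (Theorem~\ref{t:sharp}). We do not obtain a necessary and
sufficient condition valid in all cardinalities, but we prove that no such
condition on the compact elements can be expressed in a language
$\mathscr L_{\infty\lambda}$ (Theorem~\ref{t:logic}).

\section{The finitely generated ideals of an $L$-algebra}

An {\em $L$-algebra} \cite{Log} consists of a set $X$, a binary operation
$\cdot$ and an element $1$, subject to
\begin{gather}
x\cdot x=x\cdot 1=1,\qquad 1\cdot x=x,\label{e:unit}\\
(x\cdot y)\cdot(x\cdot z)=(y\cdot x)\cdot(y\cdot z),\label{e:cyc}\\
x\cdot y=y\cdot x=1\;\Longrightarrow\;x=y.\label{e:anti}
\end{gather}
Writing $x\le y$ for $x\cdot y=1$ gives a partial order. An {\em ideal} is a
subset $I$ which contains $1$ and satisfies
\begin{align}
x,\ x\cdot y\in I\;&\Longrightarrow\;y\in I,\label{e:mp}\\
x\in I\;&\Longrightarrow\;(x\cdot y)\cdot y,\ \ y\cdot x,\ \
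y\cdot(x\cdot y)\in I.\label{e:id}
\end{align}
We write $x\equiv y\pmod I$ if $x\cdot y$ and $y\cdot x$ lie in $I$. This
relation is a congruence, and the quotient $X/I$ is an $L$-algebra. The kernel
$f^{-1}(1)$ of a morphism $f$ is an ideal. The ideals form an algebraic lattice
$\II(X)$. Its compact elements are the finitely generated ideals
$\langle x_1,\ldots,x_n\rangle$, and we denote the set of these by $\II_c(X)$.
The following is \cite{RV}, Proposition~2 and Theorem~3.

\begin{thm}\label{t:RV}
Let $A$ and $B$ be ideals of an $L$-algebra $X$. Then $A\vee B$ consists of the
elements which are congruent modulo $A$ to an element of $B$. The lattice
$\II(X)$ is distributive.
\end{thm}

By a {\em semilattice} we mean a join-semilattice with $0$; homomorphisms and
subsemilattices respect $\vee$ and $0$. An ideal of a semilattice $S$ is a
lower set which is a subsemilattice. These ideals form an algebraic lattice
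$\Id S$, and every algebraic lattice is isomorphic to $\Id S$ for its
semilattice $S$ of compact elements. The lattice $\Id S$ is distributive if and
only if $S$ is {\em distributive}, that is, $e\le a\vee b$ implies
$e=a'\vee b'$ with $a'\le a$ and $b'\le b$. We call $S$ {\em representable} if
$S\cong\II_c(X)$, or equivalently $\Id S\cong\II(X)$, for some $L$-algebra $X$.

\begin{Definition}\label{d:unif}
A semilattice $S$ is {\em uniformly distributive} if for every $e\in S$ and
every family of pairs $(a_i,b_i)$ in $S$ with $e\le a_i\vee b_i$, there are
elements $c_{ij}\in S$ such that for all indices $i,j,k$,
\begin{gather}
c_{ij}\le e,\qquad c_{ij}\le b_j,\qquad c_{ij}\le a_i\vee a_j,\label{e:U1}\\
e\le b_i\vee a_j\vee c_{ij},\label{e:U2}\\
c_{ik}\le c_{ij}\vee c_{jk}.\label{e:U3}
\end{gather}
\end{Definition}

Distributivity is the special case of the three pairs $(a_1,b_1)=(e,0)$,
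$(a_2,b_2)=(a,b)$ and $(a_3,b_3)=(0,e)$. Indeed, \eqref{e:U2} and \eqref{e:U3}
give $e\le c_{13}\le c_{12}\vee c_{23}$, while \eqref{e:U1} gives
$c_{12}\le e,b$ and $c_{23}\le e,a$.

\begin{thm}\label{t:unif}
For every $L$-algebra $X$, the semilattice $\II_c(X)$ is uniformly
distributive.
\end{thm}

\begin{proof}
Let $E=\langle e_1,\ldots,e_n\rangle\subset A_i\vee B_i$ for all $i$. By
Theorem~\ref{t:RV}, there are $w_{il}\in B_i$ with $w_{il}\equiv e_l$ modulo
$A_i$. Put $z_{il}:=(w_{il}\cdot e_l)\cdot e_l$. Then $z_{il}\in E\cap B_i$ by
\eqref{e:id}, and $z_{il}\equiv e_l$ modulo $A_i$. Define
\[
C_{ij}:=\langle z_{i1}\cdot z_{j1},\ldots,z_{in}\cdot z_{jn}\rangle.
\]
By \eqref{e:id}, $C_{ij}\subset E\cap B_j$. Modulo $A_i\vee A_j$, we have
$z_{il}\cdot z_{jl}\equiv e_l\cdot e_l=1$. This proves \eqref{e:U1}. Modulo
$B_i\vee A_j$, we have $z_{il}\cdot z_{jl}\equiv 1\cdot e_l=e_l$, which gives
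\eqref{e:U2}. Finally, $z_{il}\le z_{jl}\le z_{kl}$ holds in
$X/(C_{ij}\vee C_{jk})$, and transitivity yields \eqref{e:U3}.
\end{proof}

\begin{rem}\label{r:wurp}
Definition~\ref{d:unif} belongs to the family of uniform refinement properties
introduced by Wehrung \cite{WURP}, and the proof above is modelled on
\cite{RTW}, Section~2. There it is shown that the compact congruences of a
congruence-permutable algebra have a weaker property $\mathrm{WURP}^=$, in
which $c_{ij}$ is bounded by $b_i\vee b_j$ instead of $b_j$. By \cite{RTW},
Section~3, that property fails for the free bounded lattice on $\aleph_2$
generators. So Theorem~\ref{t:unif} already excludes the congruence lattice of
this lattice. We shall see that it also excludes a submodule lattice, which
$\mathrm{WURP}^=$ cannot do.
\end{rem}

\section{The $L$-algebra of a Hilbert space}

In this section, we represent all distributive semilattices of cardinality at
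most $\aleph_1$. For a real Hilbert space $H$, let $L(H)$ be the set of closed
subspaces of $H$, with
\[
1:=H,\qquad x\wedge y:=x\cap y,\qquad x\cdot y:=x^\perp\oplus(x\cap y).
\]
This is an $L$-algebra \cite{OML}: Eqs.~\eqref{e:unit} are clear, $x\cdot y=1$
means $x\subset y$, and both sides of \eqref{e:cyc} are equal to
$(x\wedge y)\cdot z$. In an orthogonal direct sum, the operations are computed
componentwise, so that $\prod L(H_s)$ embeds into $L(\bigoplus H_s)$.

\begin{lem}\label{l:graph}
If $y\in L(H)$ satisfies $\dim y\le\dim y^\perp$, then $y\wedge(t\cdot y)=0$
for some $t\in L(H)$.
\end{lem}

\begin{proof}
Choose a linear isometry $u\colon y\to y^\perp$, and let
$t:=\{\xi+u\xi\mid\xi\in y\}$. Then $t\cap y=0$, so $t\cdot y=t^\perp$. For
$\xi\in y$, the inner product of $\xi$ and $\xi+u\xi$ is $\|\xi\|^2$. Hence
$y\cap t^\perp=0$.
\end{proof}

We call $(X;\cdot,\wedge,1)$ a {\em subspace algebra} if it is a directed union
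of subalgebras each of which embeds into some $L(H)$. In particular, $X$ is
then an $L$-algebra.

\begin{prop}\label{p:crit}
Let $X$ be a subspace algebra, and let $v\colon X\to S$ be a surjective map
onto a semilattice such that
\begin{enumerate}
\item $\{x\in X\mid v(x)\le a\}$ is an ideal for every $a\in S$;
\item if $v(x)\le v(y)$, then $y\wedge(t\cdot y)\le x$ for some $t\in X$.
\end{enumerate}
Then $\II_c(X)\cong S$.
\end{prop}

\begin{proof}
Ideals are upper sets by \eqref{e:mp}. They are closed under $\wedge$ by
\eqref{e:mp} and \eqref{e:id}, since $x\cdot(x\wedge y)=x\cdot y$. So every
finitely generated ideal is principal. By (a), $x\in\langle y\rangle$ implies
$v(x)\le v(y)$. The converse follows from (b), as
$y\wedge(t\cdot y)\in\langle y\rangle$. Thus $\langle x\rangle\mapsto v(x)$ is
an order isomorphism.
\end{proof}

We need two known facts. First, every finite subset of a distributive
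semilattice lies in a finite distributive subsemilattice \cite{Pud}. Second,
there is a lattice $\Lambda$ of cardinality $\aleph_1$ in which every principal
ideal is finite and every element has at most two lower covers (\cite{Dit}; see
also \cite{WReg}, Lemma~5.1). Induction over such a lattice is a standard
method \cite{Dob, WReg, RTW}. It requires an amalgamation step, which will be
supplied here by unitary equivalence.

\begin{thm}\label{t:aleph}
Every distributive algebraic lattice with at most $\aleph_1$ compact elements
is isomorphic to $\II(X)$ for some $L$-algebra $X$.
\end{thm}

\begin{proof}
Let $S$ be the semilattice of compact elements, and choose a surjection
$k\mapsto s_k$ from $\Lambda$ onto $S$. By induction on $k\in\Lambda$, choose a
finite distributive subsemilattice $S_k$ which contains $s_k$ and all $S_j$
with $j<k$. Let $J_k$ be the set of non-zero join-irreducible elements of
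$S_k$. Every element of $S_k$ is a join of elements of $J_k$, and these are
join-prime in $S_k$. Fix a separable Hilbert space $H$ of infinite dimension,
and put
\[
X_k:=L(H)^{J_k},\qquad v_k(x):=\bigvee\{p\in J_k\mid x_p\ne1\}.
\]
Then $v_k$ maps $X_k$ onto $S_k$. For $a\in S$, the set
$\{x\mid v_k(x)\le a\}$ is the kernel of a projection, hence an ideal.

For $j<k$ and $p\in J_k$, let $\rho_{j,p}$ be the direct sum of $\aleph_0$
copies of each of the following morphisms $X_j\to L(H)$: the projections
$x\mapsto x_r$ with $r\in J_j$ and $r\ge p$, and the constant map $x\mapsto1$.
We construct morphisms $f_{jk}\colon X_j\to X_k$ for $j<k$, with
$f_{ik}f_{ji}=f_{jk}$ for $j<i<k$, such that the $p$-th component of $f_{jk}$
is unitarily equivalent to $\rho_{j,p}$.

Assume that this has been done below $k$. Let $j<i<k$ and $p\in J_k$. Since $p$
is join-prime, an element $r\in J_j$ satisfies $r\ge p$ if and only if
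$r\ge q\ge p$ for some $q\in J_i$. Comparing multiplicities, we get a unitary
equivalence
\begin{equation}\label{e:mult}
\rho_{i,p}f_{ji}\cong\rho_{j,p}.
\end{equation}
If $i$ is a lower cover of $k$, identify the space of each $\rho_{i,p}$ with
$H$. This defines $f_{ik}$. If there is a second lower cover $i'$, put
$m:=i\wedge i'$. By \eqref{e:mult}, $\rho_{i',p}f_{mi'}$ is unitarily
equivalent to the $p$-th component of $f_{ik}f_{mi}$. Use this equivalence to
identify the space of $\rho_{i',p}$ with $H$. We obtain $f_{i'k}$ with
$f_{i'k}f_{mi'}=f_{ik}f_{mi}$. Any other $j<k$ lies below $i$ or $i'$, and we
define $f_{jk}$ as $f_{ik}f_{ji}$ or $f_{i'k}f_{ji'}$. If both apply, then
$j\le m$ and they agree. By \eqref{e:mult}, the induction is complete.

For $x\in X_j$ and $p\in J_k$, we have $f_{jk}(x)_p\ne1$ if and only if
$p\le v_j(x)$, and in this case $f_{jk}(x)_p$ has infinite codimension. Hence
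$v_kf_{jk}=v_j$. In particular, $f_{jk}$ has trivial kernel, and so it is
injective by \eqref{e:anti}. The direct limit $X$ of the $X_k$ is a subspace
algebra, and the $v_k$ define a surjection $v\colon X\to S$ which satisfies
condition (a) of Proposition~\ref{p:crit}.

To verify (b), let $x,y\in X_j$ with $v(x)\le v(y)$. As $\Lambda$ is an
infinite lattice with finite principal ideals, there is some $k>j$. For each
$p\in J_k$, either $f_{jk}(x)_p=1$, or $f_{jk}(y)_p$ has infinite codimension.
So Lemma~\ref{l:graph}, applied componentwise, gives the required $t\in X_k$.
\end{proof}

\section{The realization of spectral spaces}

In this section, we represent distributive lattices of arbitrary cardinality.
The $L$-algebra will be built from generators and relations, and the map $v$
will be read off from its representations on Hilbert spaces.

For a set $F$ of variables, let $W(F)$ be the set of terms formed from $F$ and
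$1$ by means of $\cdot$ and $\wedge$. A {\em representation} of $F$ is a map
$\pi\colon F\to L(H)$, extended to $W(F)$; we allow $H=0$. It is {\em trivial}
if it has constant value $1$. A representation $\rho$ of $G\supset F$
{\em covers} $\pi$ if $\pi$ is unitarily equivalent to a direct summand of
$\rho|_F$. In this case, $\pi(u)\ne1$ implies $\rho(u)\ne1$.

Let $S$ be a semilattice, and let $v\colon W(\Xi)\to S$ be a map. For
$F\subset\Xi$ and $\fa\in\Id S$, an {\em $\fa$-representation} of $F$ is a
representation $\pi$ with $\pi(u)=1$ for all $u\in W(F)$ such that
$v(u)\in\fa$. Restrictions and direct sums of $\fa$-representations are
$\fa$-representations. If $\fa\subset\fb$, every $\fb$-representation is an
$\fa$-representation.

\begin{Definition}
An {\em $S$-system} $(\Xi,\FF,v)$ consists of a non-empty directed family $\FF$
of finite sets with union $\Xi$ and a map $v\colon W(\Xi)\to S$ such that for
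all $F\subset G$ in $\FF$ and $\fa\in\Id S$:
\begin{itemize}
\item[(S1)] $v(W(F))$ is finite;
\item[(S2)] a term $u\in W(F)$ satisfies $v(u)\in\fa$ if and only if
$\pi(u)=1$ for all $\fa$-representations $\pi$ of $F$;
\item[(S3)] every $\fa$-representation of $F$ is covered by an
$\fa$-representation of $G$.
\end{itemize}
The system is {\em exact} if $v$ is surjective and $v(x)\le v(y)$ implies that
$v\bigl((y\wedge(t\cdot y))\cdot x\bigr)=0$ for some term $t$.
\end{Definition}

By (S2), $v(1)=0$. There is an {\em empty system}, with $\FF=\{\varnothing\}$
and $v=0$. An {\em extension} of a system enlarges $\Xi$ and $\FF$ and extends
$v$. The union of a chain of extensions is a system. If $f\colon S\to S'$ is a
homomorphism, then $(\Xi,\FF,fv)$ is an $S'$-system, because its
$\fa$-representations are the $f^{-1}(\fa)$-representations of $(\Xi,\FF,v)$.

\begin{prop}\label{p:exact}
A semilattice $S$ which admits an exact $S$-system is representable.
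\end{prop}

\begin{proof}
For terms $u,u'$, write $u\approx u'$ if $v(u\cdot u')=v(u'\cdot u)=0$. If
$u,u'\in W(F)$ with $F\in\FF$, then by (S2), $u\approx u'$ means that
$\pi(u)=\pi(u')$ for all $\{0\}$-representations $\pi$ of $F$. So $\approx$ is
a congruence, and $W(F)/{\approx}$ embeds into a product of algebras $L(H)$.
Thus $X:=W(\Xi)/{\approx}$ is a subspace algebra. Every $\fa$-representation of
$F$ factors through $W(F)/{\approx}$. Hence (S2) shows that $v$ is well defined
on $X$, and that $\{x\in W(F)/{\approx}\mid v(x)\le a\}$ is an intersection of
kernels. This gives condition (a) of Proposition~\ref{p:crit}, and exactness
gives (b).
\end{proof}

\begin{lem}\label{l:split}
Assume that {\rm (S2)} holds for $F$. Then every
$(\fa\cap\fb)$-representation $\pi$ of $F$ is the direct sum of an
$\fa$-representation and a $\fb$-representation.
\end{lem}

\begin{proof}
Let $Y:=\{y\in W(F)\mid v(y)\in\fa\}$ and $N:=\bigcap_{y\in Y}\pi(y)$. For
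$x\in W(F)$ and $y\in Y$, (S2) gives $x\cdot y\in Y$. Hence
$N\subset\pi(x)^\perp\oplus(\pi(x)\cap\pi(y))$. So the orthogonal projection
onto $\pi(x)$ maps $N$ into each $\pi(y)$, and thus into $N$. Therefore, $\pi$
splits into representations on $N$ and on $N^\perp$. The first one is an
$\fa$-representation.

Now let $z\in W(F)$ with $v(z)\in\fb$. For $y\in Y$, (S2) gives
$v((y\cdot z)\cdot z)\in\fa\cap\fb$, whence
$\pi(y)^\perp\subset\pi(y\cdot z)\subset\pi(z)$. Thus $N^\perp\subset\pi(z)$,
and the second summand is a $\fb$-representation.
\end{proof}

Let $D$ be a distributive lattice with $0$. We shall use the prime ideal
theorem: if $\fa\in\Id D$ and $b\notin\fa$, there is a prime ideal
$P\supset\fa$ of $D$ with $b\notin P$.

\begin{prop}\label{p:adjoin}
Let $(\Xi,\FF,v)$ be a $D$-system, and let $x,y\in W(\Xi)$ and $a\in D$ satisfy
$v(x)\le v(y)\le a$. Then the system has an extension by one new variable $t$
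with $v(t)=a$ and $v\bigl((y\wedge(t\cdot y))\cdot x\bigr)=0$.
\end{prop}

\begin{proof}
Put $r:=(y\wedge(t\cdot y))\cdot x$ and $\FF_0:=\{F\in\FF\mid x,y\in W(F)\}$.
For $F\in\FF_0$, write $F^+:=F\cup\{t\}$. The new family is
$\FF':=\FF\cup\{F^+\mid F\in\FF_0\}$. For a prime ideal $P$ of $D$, call a
representation $\pi$ of $F^+$ {\em $P$-admissible} if $\pi|_F$ is a
$P$-representation, $\pi(r)=1$, and, in case $a\in P$, also $\pi(t)=1$.

{\em Step 1. Let $F\subset G$ be in $\FF_0$, let $\pi$ be a $P$-admissible
representation of $F^+$, and let $\rho$ be a $P$-representation of $G$ which
covers $\pi|_F$. Then some $P$-admissible representation $\sigma$ of $G^+$
covers both $\pi$ and $\rho$.}

Write $\rho|_F=\pi|_F\oplus\rho'$, where $\rho'$ acts on $H'$. If $v(y)\in P$,
then $v(x)\in P$, so $\rho(x)=1$. In this case, take $\sigma|_G:=\rho$ and
$\sigma(t):=\pi(t)\oplus H'$. If $v(y)\notin P$, then $a\notin P$, and (S2)
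gives a $P$-representation $\tau$ of $G$ with $\tau(y)\ne1$. Let $\kappa$ be an
infinite cardinal which bounds the dimensions of the spaces of $\rho'$ and
$\tau$, and let $\tau'$ be the sum of $\kappa$ copies of $\tau$. The space of
$\rho'\oplus\tau'|_F$ has dimension $\kappa$, and the value $y'$ of $y$ in it
has codimension $\kappa$. By Lemma~\ref{l:graph}, it has a closed subspace $t'$
with $y'\wedge(t'\cdot y')=0$. Take $\sigma|_G:=\rho\oplus\tau'$ and
$\sigma(t):=\pi(t)\oplus t'$. This proves Step~1.

Together with (S3), Step~1 has two consequences for $G\in\FF_0$; for the second
one, let $\pi$ act on the zero space.
\begin{itemize}
\item[(A)] For $F\subset G$ in $\FF_0$, every $P$-admissible representation of
$F^+$ is covered by a $P$-admissible representation of $G^+$.
\item[(B)] For $F\subset G$ in $\FF$, every $P$-representation of $F$ is
covered by a $P$-admissible representation of $G^+$.
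\end{itemize}

{\em Step 2. The extension of $v$.} For $u\in W(F^+)$, let $U(u)$ be the set of
prime ideals $P$ such that $\pi(u)\ne1$ for some $P$-admissible representation
$\pi$ of $F^+$. By (A), $U(u)$ does not depend on $F$. Let $D_F$ be the
sublattice of $D$ generated by $a$ and $v(W(F))$. It contains $0$, and it is
finite by (S1).

Let $P\in U(u)$. Then $D_F\not\subset P$, for otherwise all $P$-admissible
representations of $F^+$ would be trivial. Since $P$ is prime,
$D_F\smallsetminus P$ has a least element $m_P$. If $Q$ is a prime ideal with
$m_P\notin Q$, then $Q\cap D_F\subset P$. So every $P$-admissible
representation of $F^+$ is $Q$-admissible, and $Q\in U(u)$. It follows that
\[
U(u)=\{Q\mid b\notin Q\},\qquad\text{where}\quad
b:=\bigvee_{P\in U(u)}m_P\in D_F.
\]
By the prime ideal theorem, $U(u)$ determines $b$, and we set $v(u):=b$. By (B)
and (S2), this agrees with the given $v$ on $W(\Xi)$.

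Clearly, $v(r)=0$, and $P\in U(t)$ implies $a\notin P$. If $a\notin P$, the
one-dimensional representation with $t\mapsto0$ which is trivial on $F$ is
$P$-admissible. Hence $v(t)=a$. It follows that the $P$-representations of
$F^+$ are precisely the $P$-admissible ones.

{\em Step 3. The axioms.} Condition (S1) holds since $v(W(F^+))\subset D_F$. If
$u\in W(F^+)$ and $v(u)\notin\fa$, choose a prime ideal $P\supset\fa$ with
$v(u)\notin P$. Then $\pi(u)\ne1$ for some $P$-representation $\pi$, which is
an $\fa$-representation. This proves (S2).

For prime ideals, (S3) holds by (A), (B) and the hypothesis. Let $\fa$ be
arbitrary, let $F'\subset G'$ be in $\FF'$, and let $\pi$ be an
$\fa$-representation of $F'$. If $v(W(F'))\subset\fa$, then $\pi$ is trivial
and extends trivially to $G'$. Otherwise, (S1) gives prime ideals
$P_1,\ldots,P_n\supset\fa$ whose intersection contains no element of
$v(W(F'))\smallsetminus\fa$. So $\pi$ is a
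$(P_1\cap\cdots\cap P_n)$-representation. By Lemma~\ref{l:split},
$\pi=\pi_1\oplus\cdots\oplus\pi_n$ with $P_l$-representations $\pi_l$. Cover
each $\pi_l$ by a $P_l$-representation of $G'$. The sum of these is an
$\fa$-representation which covers $\pi$.
\end{proof}

\begin{thm}\label{t:chain}
Let $S$ be a direct limit, over a totally ordered set, of distributive lattices
with $0$ and maps preserving $\vee$ and $0$. Then $S$ is representable. In
particular, every distributive lattice with $0$ is representable.
\end{thm}

\begin{proof}
First, every $D$-system has an exact extension. Indeed, apply
Proposition~\ref{p:adjoin} by transfinite induction to all triples $(x,y,a)$ of
the given system with $v(x)\le v(y)\le a$, and repeat this process $\omega$
times. The triples $(1,1,a)$ make $v$ surjective, and the triples $(x,y,v(y))$
give the remaining condition.

Now let $S$ be the direct limit of $(D_\alpha,f_{\alpha\beta})$. Passing to a
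cofinal subset, we may assume that the indices are well-ordered. We define
exact $D_\beta$-systems $\Sigma_\beta$ by induction, such that $\Sigma_\beta$
extends the image of $\Sigma_\alpha$ under $f_{\alpha\beta}$ for all
$\alpha<\beta$. At stage $\beta$, these images form a chain of
$D_\beta$-systems. Take their union, or the empty system at the first stage,
and let $\Sigma_\beta$ be an exact extension of it. The union of the images of
all $\Sigma_\alpha$ under the maps $D_\alpha\to S$ is an $S$-system. It is
exact, because every element of $S$ and every inequality in $S$ comes from some
$D_\alpha$. So Proposition~\ref{p:exact} applies.
\end{proof}

For congruences of relatively complemented lattices and countable chains, the
analogue of Theorem~\ref{t:chain} is \cite{WForc}, Corollary~21.3, which is
also obtained by an iterated extension.

The space $\Spec X$ consists of the prime elements of $\II(X)$, with open sets
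$\{P\mid I\not\subset P\}$ for $I\in\II(X)$ \cite{RV}. Proposition~3 of
\cite{RV} now has the following partial converse.

\begin{cor}\label{c:spec}
Let $T$ be a sober space with a basis of quasi-compact open sets. Assume that
$T$ has a basis of cardinality at most $\aleph_1$, or that the intersection of
any two quasi-compact open sets is quasi-compact. Then $T$ is homeomorphic to
the spectrum of an $L$-algebra. In particular, this holds for the spectrum of
every commutative ring.
\end{cor}

\begin{proof}
The open sets form a distributive algebraic lattice whose compact elements are
the quasi-compact open sets. Each of these is a finite union of members of any
given basis. So Theorem~\ref{t:aleph} or Theorem~\ref{t:chain} shows that the
lattice is isomorphic to some $\II(X)$. A sober space is homeomorphic to the
space of prime elements of its lattice of open sets.
\end{proof}

\begin{rem}
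An $L$-algebra and its self-similar closure have isomorphic ideal lattices
(\cite{RV}, Theorem~2). Hence all the $L$-algebras in Theorems~\ref{t:aleph}
and \ref{t:chain} and Corollary~\ref{c:spec} can be chosen self-similar.
\end{rem}

\section{The lattices which do not occur}

In this section, we show that Theorem~\ref{t:aleph} is optimal. As in
\cite{WURP, PTW, RTW}, the obstruction comes from Kuratowski's free set
argument \cite{Kur}. The idea of varying the size of supports to obtain a
result on infinitary languages is taken from \cite{WAnti}.

Let $\Omega$ be a set. A {\em triple} is a sequence $\tau=(i,j,k)$ of three
distinct elements of $\Omega$, and $\tau\subset E$ means that $i,j,k\in E$. For
$E\subset\Omega$, let $T_E$ be the disjoint union of $\{0,1\}^E$ and the set of
triples $\tau\subset E$. For $E\subset F\subset\Omega$ and $u\in T_F$, we
define a non-empty set $[u]_E\subset T_E$. If $p\in\{0,1\}^F$, put
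$[p]_E:=\{p|_E\}$. If $\tau\subset E$, put $[\tau]_E:=\{\tau\}$. If
$\tau=(i,j,k)\not\subset E$, let $[\tau]_E$ consist of the $p\in\{0,1\}^E$
which vanish outside $\{i,j,k\}$ and satisfy
\[
p_i\ge p_j\ \text{ if }i,j\in E,\qquad p_j\ge p_k\ \text{ if }j,k\in E.
\]
At most one of these two inequalities applies. Hence the restriction map
$[\tau]_F\to[\tau]_E$ is surjective if $E\subset F$ and $\tau\not\subset F$.
Consequently, the maps
\[
\varphi_{EF}(U):=\{u\in T_F\mid[u]_E\cap U\ne\varnothing\}
\qquad(U\subset T_E)
\]
satisfy $\varphi_{FG}\varphi_{EF}=\varphi_{EG}$. They preserve unions. They are
injective, because each $w\in T_E$ has some $u\in T_F$ with $[u]_E=\{w\}$. So
the image $K_E$ of $\varphi_{E\Omega}$ is a semilattice of subsets of
$T_\Omega$, isomorphic to the power set of $T_E$. For an infinite regular
cardinal $\lambda$, put
\[
K_\lambda(\Omega):=\bigcup\{K_E\mid E\subset\Omega,\ |E|<\lambda\}.
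\]
Being a directed union of distributive semilattices, $K_\lambda(\Omega)$ is
distributive. Its greatest element is $T_\Omega\in K_\varnothing$.

\begin{prop}\label{p:fail}
If $|\Omega|\ge\lambda^{++}$, then $K_\lambda(\Omega)$ is not uniformly
distributive.
\end{prop}

\begin{proof}
For $i\in\Omega$, let $a_i$ and $b_i$ be the images under
$\varphi_{\{i\}\Omega}$ of the singletons given by $p_i=0$ and $p_i=1$. Then
$a_i\cup b_i=T_\Omega$. Suppose that elements $c_{ij}$ satisfy
\eqref{e:U1}--\eqref{e:U3} with $e=T_\Omega$. By \eqref{e:U1} and \eqref{e:U2},
a point $p\in\{0,1\}^\Omega$ lies in $c_{ij}$ if and only if $p_i<p_j$. Choose
sets $E_{ij}\supset\{i,j\}$ with $|E_{ij}|<\lambda$ and $c_{ij}\in K_{E_{ij}}$.
Then for every triple $\tau\not\subset E_{ij}$,
\begin{equation}\label{e:member}
\tau\in c_{ij}\iff p_i<p_j\text{ for some }p\in[\tau]_{E_{ij}}.
\end{equation}

Let $\Omega_0,\Omega_1\subset\Omega$ be disjoint, of cardinalities $\lambda$
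and $\lambda^+$. Choose $k\in\Omega$ outside all $E_{ij}$ with $i\in\Omega_0$
and $j\in\Omega_1$. Next, choose $j\in\Omega_1$ outside all $E_{ik}$ with
$i\in\Omega_0$. Finally, choose $i\in\Omega_0$ outside $E_{jk}$. The triple
$\tau:=(i,j,k)$ is contained in none of $E_{ij}$, $E_{jk}$ and $E_{ik}$. By
\eqref{e:member}, $\tau\notin c_{ij}$ and $\tau\notin c_{jk}$, but
$\tau\in c_{ik}$. This contradicts \eqref{e:U3}.
\end{proof}

\begin{prop}\label{p:module}
The semilattice $K_\omega(\Omega)$ is isomorphic to the semilattice of finitely
generated submodules of a module.
\end{prop}

\begin{proof}
For finite $E\subset\Omega$, let $B_E$ be the ring of functions
$\{0,1\}^\Omega\to\mathbb F_2$ which depend only on the coordinates in $E$, and
let $B:=\bigcup B_E$. The square-free monomials in the coordinate functions
$\xi_h$ form a basis of $B$. For a triple $\tau=(i,j,k)$, let $V_\tau$ be the
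quotient of the vector space $B$ by the span of $\xi_i\xi_j-\xi_j$,
$\xi_j\xi_k-\xi_k$, and all monomials which involve a coordinate outside
$\tau$. Let $\theta_\tau\colon B\to V_\tau$ be the quotient map. If $f\in B_E$
and $\tau\not\subset E$, then
\begin{equation}\label{e:theta}
\theta_\tau(f)=0\iff f\text{ vanishes on }[\tau]_E.
\end{equation}
Indeed, monomials with a coordinate outside $\tau$ affect neither side, so we
may assume that $E$ consists of two entries of $\tau$. Then both sides say that
$f$ is a scalar multiple of $\xi_i\xi_j-\xi_j$ if $E=\{i,j\}$, that it is a
scalar multiple of $\xi_j\xi_k-\xi_k$ if $E=\{j,k\}$, and that $f=0$ if
$E=\{i,k\}$.

For each $h\in\Omega$, there is a linear map
$\mu_{\tau,h}\colon V_\tau\to V_\tau$ with
\begin{equation}\label{e:mu}
\mu_{\tau,h}\theta_\tau(f)=\theta_\tau(\xi_hf)\qquad
(f\in B_E,\ h\in E,\ \tau\not\subset E).
\end{equation}
If $h$ does not occur in $\tau$, take $\mu_{\tau,h}=0$. Otherwise, let $h',h''$
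be the other entries of $\tau$. By \eqref{e:theta}, multiplication by $\xi_h$
is well defined on each of $\theta_\tau(B_{\{h,h'\}})$ and
$\theta_\tau(B_{\{h,h''\}})$. These subspaces intersect in
$\theta_\tau(B_{\{h\}})$, where the two maps agree. Any common linear extension
satisfies \eqref{e:mu}.

Let $M$ be the space of all $m=(f,(m_\tau))\in B\times\prod V_\tau$ such that
$m_\tau=\theta_\tau(f)$ for all but finitely many $\tau$. Put
\[
\supp m:=\{p\in\{0,1\}^\Omega\mid f(p)=1\}\cup\{\tau\mid m_\tau\ne0\}.
\]
By \eqref{e:theta}, $\supp m\in K_E$ as soon as $f\in B_E$ and $E$ contains the
exceptional triples of $m$, and every element of $K_E$ arises in this way. Let
$R$ be the ring of linear maps $r\colon M\to M$ with $\supp rm\subset\supp m$
for all $m$. By \eqref{e:mu}, $R$ contains the maps
$m\mapsto(\xi_hf,(\mu_{\tau,h}m_\tau))$. So for each $g\in B$, some element of
$R$ multiplies the first component by $g$. Furthermore, $R$ contains the maps
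which act by an endomorphism on a single $V_\tau$ and annihilate all other
components.

It remains to show that $m\in Rn_1+\cdots+Rn_s$ if and only if
$\supp m\subset\bigcup\supp n_l$. The condition is clearly necessary. If it
holds, the first component of $m$ lies in the ideal of the Boolean ring $B$
generated by the first components of the $n_l$. After subtracting an element of
$\sum Rn_l$, we may therefore assume that it is zero. Then only finitely many
$m_\tau$ are non-zero, and each of them is the image of some $(n_l)_\tau\ne0$
under an endomorphism of $V_\tau$. Thus $m\in\sum Rn_l$.
\end{proof}

\begin{thm}\label{t:sharp}
Let $\kappa$ be an infinite cardinal. All distributive algebraic lattices with
$\kappa$ compact elements are ideal lattices of $L$-algebras if and only if
$\kappa\le\aleph_1$. For each $\kappa\ge\aleph_2$, there is a counterexample
which is the submodule lattice of a module.
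\end{thm}

\begin{proof}
The case $\kappa\le\aleph_1$ is Theorem~\ref{t:aleph}. If
$|\Omega|=\kappa\ge\aleph_2$, then $K_\omega(\Omega)$ is distributive of
cardinality $\kappa$. By Proposition~\ref{p:fail} and Theorem~\ref{t:unif}, it
is not representable. By Proposition~\ref{p:module}, its ideal lattice is a
submodule lattice.
\end{proof}

Every distributive algebraic lattice is the lattice of open sets of a sober
space with a basis of quasi-compact open sets. So the bound $\aleph_1$ in
Corollary~\ref{c:spec} is optimal, too.

Recall that the language $\mathscr L_{\infty\lambda}$ allows arbitrary
conjunctions and quantification over fewer than $\lambda$ variables at a time.
Two structures satisfy the same $\mathscr L_{\infty\lambda}$-sentences if there
is a non-empty family of isomorphisms between substructures in which every
member can be extended so that its domain, or its range, contains any given set
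of fewer than $\lambda$ elements (see \cite{Dic}, Chapter~5).

\begin{thm}\label{t:logic}
A first-order sentence holds in all representable semilattices if and only if
it holds in all distributive semilattices. On the other hand, there is no
cardinal $\lambda$ for which the representable semilattices are the models of a
class of $\mathscr L_{\infty\lambda}$-sentences.
\end{thm}

\begin{proof}
The first statement follows from Theorems~\ref{t:RV} and \ref{t:aleph}, as
every distributive semilattice has a countable elementary subsemilattice.

For the second one, we may enlarge $\lambda$ and assume that it is infinite and
regular. Then $K_\lambda(\lambda)$ is the union of the chain of Boolean
lattices $K_\alpha$, where $\alpha$ runs through the initial segments
$\alpha<\lambda$. So it is representable by Theorem~\ref{t:chain}. By
Proposition~\ref{p:fail} and Theorem~\ref{t:unif}, $K_\lambda(\lambda^{++})$ is
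not representable.

A bijection between sets $E\subset\lambda$ and $E'\subset\lambda^{++}$ of
cardinality less than $\lambda$ induces an isomorphism from
$K_E\subset K_\lambda(\lambda)$ onto $K_{E'}\subset K_\lambda(\lambda^{++})$,
and extending the bijection extends the isomorphism. Since $\lambda$ is
regular, any fewer than $\lambda$ elements of either semilattice lie in some
$K_F$ with $|F|<\lambda$, and the bijection or its inverse extends to $F$.
Hence the two semilattices satisfy the same
$\mathscr L_{\infty\lambda}$-sentences.
\end{proof}

\end{document}
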